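\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Non-centred real Ginibre matrices]{Two phase transitions for the largest thinned real eigenvalue of a non-centred real Ginibre matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baik and Bothner expressed the limit law of the largest real eigenvalue of a real Ginibre matrix, after independent thinning, through two Fredholm determinants. We extend their theorem to Gaussian matrices whose mean is an arbitrary real matrix of bounded rank. We find a necessary and sufficient condition on the mean for their law to persist, and show that at the threshold the determinants deform into an explicit family of Pfaffian series. For symmetric means we obtain the whole phase diagram. It has two transitions, at relative distances $n^{-1/4}$ and $n^{-1/3}$ from the spectral edge. Between them, and at the second, the limit is described by the real zeros of a determinant of Gaussian analytic functions.
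\end{abstract}

\maketitle

\section{Introduction and statement of results}
We study the real eigenvalues of $X+A$. Here $X$ belongs to the real Ginibre ensemble (GinOE) of $n\times n$ matrices with independent $N(0,1)$ entries, and $A=A_n$ is a deterministic real matrix of bounded rank. The GinOE is invariant under orthogonal conjugation, so we may assume that
\[
A=B\oplus 0,\qquad B=B_n\in\R^{d\times d},\qquad d\ \text{fixed}.
\]
The matrix $B$ need not be normal and its norm is unrestricted. Let $N(x)$ count the real eigenvalues of $X+A$ in $(x,\infty)$. If every real eigenvalue is retained independently with probability $\gamma\in[0,1]$, then the largest retained one has distribution function
\[
P_n(x;\gamma):=\E(1-\gamma)^{N(x)}.
\]
Put $\bar\gamma:=\gamma(2-\gamma)$ and
\[
\alpha_\pm:=\sqrt{\frac{1\pm\sqrt{\bar\gamma}}{2(2-\gamma)}}=\frac12\left(1\pm\sqrt{\frac{\gamma}{2-\gamma}}\,\right).
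\]
Our starting point is the following result for centred matrices.

\begin{theo}[{\cite[Theorem 1.8]{BB2}}]\label{BB}
Let $A=0$, and let $S$ have kernel $\frac1{2\sqrt\pi}\e^{-(x+y)^2/4}$. For $(t,\gamma)\in\R\times[0,1]$,
\begin{equation}\label{e:BB}
\lim_{n\to\infty}P_n(\sqrt n+t;\gamma)=P(t;\gamma):=\alpha_-\det(1+\sqrt{\bar\gamma}S)_{L^2(t,\infty)}+\alpha_+\det(1-\sqrt{\bar\gamma}S)_{L^2(t,\infty)}.
\end{equation}
\end{theo}

The case $\gamma=1$ goes back to \cite{RS,PTZ,BB1}. Related work treats centred i.i.d.\ entries \cite{CES}, products of GinOE matrices \cite{FS} and the tails of such laws \cite{FTZ}.

A nonzero mean raises the question of a transition of Baik--Ben Arous--P\'ech\'e type \cite{BBP}. Eigenvalues of $A/\sqrt n$ at a fixed distance outside the unit disc create outliers \cite{T}, whose fluctuations depend on the Jordan form \cite{BR,BC,R}. For eigenvalues on the unit circle, Liu and Zhang \cite{LZ} found the local statistics in the complex and quaternion ensembles; see also \cite{W} for the rightmost eigenvalue in the complex case. We know of no earlier result on the transition of the largest real eigenvalue in the GinOE.

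\subsection{Pfaffian formula}
Let $w\in(0,\infty]^d$ and let $\xi_0,\dots,\xi_d$ be independent $N(0,1)$ variables. For $\tau\ge0$ let $\psi_\tau$ be the density of
\[
V_\tau:=\frac{\xi_0}{\sqrt2}-\frac\tau2+\sum_{i=1}^d\frac{\xi_i^2}{2(w_i^2+\tau)},\qquad\text{and set}\quad K(x,y):=(x-y)\int_0^\infty\psi_\tau(x)\psi_\tau(y)\,\d\tau .
\]
Let $\Pf_k(\zeta)$ be the Pfaffian of $[K(\zeta_p,\zeta_q)]_{p,q=1}^k$. For odd $k$ we first border this matrix skew-symmetrically by the top row $(0,\psi_0(\zeta_1),\dots,\psi_0(\zeta_k))$. With $I_0:=1$, define
\[
I_k(t;w):=2^{-k}\int_{\zeta_1>\dots>\zeta_k>t}\Pf_k(\zeta)\,\d\zeta,\qquad D_w(t;a):=\sum_{k=0}^\infty(-1)^{\lfloor k/2\rfloor}a^kI_k(t;w).
\]
The series is entire in $a$ by Lemma \ref{bounds}. We set
\begin{equation}\label{e:law}
P(t;\gamma,w):=\alpha_-D_w(t;\sqrt{\bar\gamma})+\alpha_+D_w(t;-\sqrt{\bar\gamma})=\sum_{l=0}^\infty(-\bar\gamma)^l\big(I_{2l}-\gamma I_{2l+1}\big).
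\end{equation}
If all $w_i=\infty$, then $D_w(t;a)=\det(1+aS)_{L^2(t,\infty)}$, see Appendix \ref{app}. Our first result therefore contains Theorem \ref{BB} as the case $B=0$.

\begin{theo}\label{main1}
Suppose that the singular values of $n^{-1/4}(\sqrt n-B)$ converge to $w_1,\dots,w_d\in(0,\infty]$, and let $(t,\gamma)\in\R\times[0,1]$. The probability that no retained eigenvalue lies in $(\sqrt n+t,\sqrt n+\log^3n]$ converges to $P(t;\gamma,w)$. If also $\sup_{x\ge\sqrt n}\|(x-B)^{-1}\|=O(n^{-1/4})$, then
\[
\lim_{n\to\infty}P_n(\sqrt n+t;\gamma)=P(t;\gamma,w).
\]
For $\gamma>0$ the limit is a probability distribution function, and
\begin{equation}\label{e:tail}
1-P(t;\gamma,w)\sim\frac\gamma2\,\P(V_0>t),\qquad t\to+\infty.
\end{equation}
\end{theo}

Thus a single finite $w_i$ turns the Gaussian right tail of \eqref{e:BB} into an exponential one. Here and below $\|(x-B)^{-1}\|=\infty$ if $x-B$ is singular.

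\subsection{The exact range of the determinant formula}
Our second result identifies all means of bounded rank for which \eqref{e:BB} remains true.

\begin{theo}\label{main2}
Fix $\gamma\in(0,1]$. Then $P_n(\sqrt n+t;\gamma)\to P(t;\gamma)$ for all $t\in\R$ if and only if
\begin{equation}\label{e:iff}
\lim_{n\to\infty}\ \sup_{x\ge\sqrt n}\ \frac{x}{x-\sqrt n+1}\,\big\|(x-B)^{-1}\big\|^2=0.
\end{equation}
\end{theo}

A matrix with i.i.d.\ $N(\mu_n,1)$ entries corresponds to $d=1$ and $B=n\mu_n$. In this case \eqref{e:iff} says that $n^{1/4}(1-\sqrt n\mu_n)\to+\infty$. For a nilpotent mean of rank one it says that $\|A\|=o(n^{3/4})$.

\subsection{The phase diagram}
Let $G(\zeta)$, $\Re\zeta>0$, be a square matrix whose entries are independent copies of $\int_0^\infty\e^{-\zeta s}\,\d\beta(s)$, with $\beta$ a real standard Brownian motion. Each entry is a Gaussian analytic function with covariance $1/(\zeta+\zeta')$. Let $G_0$ be a GinOE matrix of fixed size. In the determinants below, rows and columns with $c_i=\infty$ are deleted.

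\begin{theo}\label{main3}
Let $B$ be symmetric with eigenvalues $\theta_1\ge\dots\ge\theta_d$. Put $u_i:=\sqrt n-\theta_i$ and let $\gamma\in[0,1]$.
\begin{enumerate}
\item[(i)] If $u_1\gg n^{1/4}$, then $P_n(\sqrt n+t;\gamma)\to P(t;\gamma)$.
\item[(ii)] If $n^{-1/4}u_i\to w_i$ with $0<w_1<\infty$, then $P_n(\sqrt n+t;\gamma)\to P(t;\gamma,w)$.
\end{enumerate}
In the remaining cases $P_n(x_n+\delta t;\gamma)\to\E(1-\gamma)^{\mathcal N(t)}$, where $\mathcal N(t)$ counts the zeros of $F$ in $(t,\infty)$.
\begin{enumerate}
\item[(iii)] If $n^{1/6}\ll u_1\ll n^{1/4}$ and $u_i/u_1\to c_i$, this holds for $t>0$ with
\[
x_n=\sqrt n,\qquad\delta=\sqrt n/u_1^2,\qquad F(\zeta)=\det\big(\diag(c_i)-G(\zeta)\big).
\]
\item[(iv)] If $n^{-1/6}u_i\to c_i$ with $c_1\in\R$, it holds for $t>0$ with
\[
x_n=\sqrt n,\qquad\delta=n^{1/6},\qquad F(\zeta)=\det\big(\zeta+\diag(c_i)-G(\zeta)\big).
\]
\item[(v)] If $-u_1\gg n^{1/6}$ and $(\theta_1-\theta_i)/\delta\to c_i$, it holds for $t\in\R$ with
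\[
x_n=\theta_1,\qquad\delta=\theta_1/\sqrt{\theta_1^2-n},\qquad F(\zeta)=\det\big(\zeta+\diag(c_i)-G_0\big).
\]
\end{enumerate}
Finally, if $d=1$ and $-u_1\gg n^{1/6}$, then \textup{(i)--(iii)} hold with $|u_1|$ in place of $u_1$ and with the limits multiplied by $1-\gamma$.
\end{theo}

Every sequence of symmetric matrices $B$ has a subsequence of one of these five types. The same method covers a fixed critical mean with any Jordan structure.

\begin{theo}\label{main4}
Let $B=\sqrt nB_*$, where $B_*$ is fixed and its largest real eigenvalue is $1$. Write $(z-B_*)^{-1}\sim C_*(z-1)^{-\ell}$ as $z\to1$, and let $s_i$ be the nonzero singular values of $C_*$. For $t>0$ and $\gamma\in[0,1]$,
\[
P_n\Big(\sqrt n+n^{\frac{2\ell-1}{4\ell+2}}\,t;\gamma\Big)\to\E(1-\gamma)^{\mathcal N(t)},\qquad\text{with}\quad F(\zeta)=\det\big(\zeta^\ell\diag(s_i^{-1})-G(\zeta)\big).
\]
\end{theo}

\begin{rem}
For $\gamma>0$ the limits in \textup{(iii)}, \textup{(iv)} and Theorem \ref{main4} are probability laws on $(0,\infty)$. In \textup{(v)} mass escapes when all outliers are discarded or non-real. For $d\ge2$ we do not determine the joint law of the outliers and the lower eigenvalues.
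\end{rem}

\begin{rem}
For fixed $\theta_i/\sqrt n$, case \textup{(v)} belongs to the known theory of outliers \cite{BC,R}. Zeros of random analytic functions describe low rank perturbations also in \cite{T,BC,FI}. The relative scale $n^{-1/3}$ for the birth of an outlier appears in \cite{DE,FKP} for non-Hermitian perturbations of Hermitian matrices.
\end{rem}

\subsection{Methodology and outline of paper}
The proof of Theorem \ref{BB} in \cite{BB2} starts from the Pfaffian structure of the GinOE at finite $n$. We have no such structure for $X+A$. Instead we use the signed densities of Tribe and Zaboronski \cite{TZ}, which are averages of characteristic polynomials, and observe that their integrals determine the thinned law. Section \ref{sec:first} computes them within distance $\log^3n$ of the edge. Section \ref{sec:res} controls the resolvent beyond distance $\log^{3/2}n$ by a Hessenberg recursion. These two ranges overlap, so no scale is left out. Theorem \ref{main1} is completed in Section \ref{sec:final} and Theorem \ref{main2} in Section \ref{sec:iff}. Section \ref{sec:phase} proves Theorems \ref{main3} and \ref{main4}. Appendix \ref{app} recovers the Fredholm determinants, without using Theorem \ref{BB}.

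\section{Proof of Theorem \ref{main1} -- first steps}\label{sec:first}
We write
\[
L:=\log^3n,\qquad W:=\sqrt n-B,\qquad g(x):=\pi^{-1/2}\e^{-x^2},\qquad\Delta(x):=\prod_{p<q}(x_p-x_q).
\]
Unless stated otherwise, $w_1\le\dots\le w_d$ now denote the singular values of $n^{-1/4}W$, which depend on $n$. The matrix $X_m$ is a GinOE matrix of size $m$. Constants may depend on $d$, on the order $k$ and on a fixed $t_0\in\R$, but not on $n$ or $B$.

\subsection{Signed densities}
For an integer $N\ge0$ put $b_{2l}(N):=\binom{\lfloor N/2\rfloor}{l}$ and $b_{2l+1}(N):=b_{2l}(N)\mathbf 1_{N\text{ odd}}$. Since $(1-\gamma)^2=1-\bar\gamma$, Taylor's formula gives, for every $l_0$,
\begin{equation}\label{e:bonf}
\Big|(1-\gamma)^N-\sum_{l<l_0}(-\bar\gamma)^l\big(b_{2l}(N)-\gamma b_{2l+1}(N)\big)\Big|\le b_{2l_0}(N).
\end{equation}
Let $f_\nu$ be the $\chi^2_\nu$ density and $\varphi$ the standard normal density on $\R^d$. For $U_1,\dots,U_k$ in the unit ball of $\R^d$ define
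\[
B_0:=B,\qquad B_p:=J_pB_{p-1}J_p,\qquad J_p:=(1-U_pU_p^T)^{1/2}.
\]

\begin{lem}\label{signed}
Let $n>d+k+2$ and $0<y<y'$. Then
\begin{equation}\label{e:mom}
\E\Big[(-1)^{kN(y')}\,b_k\big(N(y)-N(y')\big)\Big]=\int_{y'>x_1>\dots>x_k>y}\varrho_k(x)\,\d x,
\end{equation}
where
\[
\varrho_k(x):=\Delta(x)\int\prod_{p=1}^k\frac{f_{n-d-p+1}\big(x_p^2(1-|U_p|^2)\big)}{x_p^{\,n-d-p-1}}\,\varphi\big((x_p-B_{p-1})U_p\big)\ \E\prod_{p=1}^k\det(x_p-B_k\oplus0-X_{n-k})\,\d U.
\]
\end{lem}

\begin{proof}
Describe an $m\times m$ matrix by a real eigenvalue $x$, its unit eigenvector $\pm v$, the compression $X''$ to $v^\perp$ and the remaining row. This change of variables has Jacobian $|\det(x-X'')|$, see \cite[Section 3]{EKS}. Apply it to $X_m+A$ and integrate out the row. Let $h$ be a function of one real eigenvalue and the rest of the spectrum. The expected sum of $h$ over the real eigenvalues is then
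\[
\frac1{2(2\pi)^{m/2}}\int_\R\int_{S^{m-1}}\e^{-|(x-A)v|^2/2}\,\E\big[|\det(x-A_v-X_{m-1})|\,h\big(x,\operatorname{spec}(A_v+X_{m-1})\big)\big]\,\d v\,\d x,
\]
where $A_v$ is the compression of $A=B\oplus0$ to $v^\perp$.

Let $U$ consist of the first $d$ coordinates of $v$. Then $|(x-A)v|^2=|(x-B)U|^2+x^2(1-|U|^2)$, and surface measure projects to $|S^{m-d-1}|(1-|U|^2)^{(m-d-2)/2}\d U$. So for $x>0$ the weight becomes
\[
x^{-(m-d-2)}f_{m-d}\big(x^2(1-|U|^2)\big)\,\varphi\big((x-B)U\big)\,\d U.
\]
An orthonormal basis of $v^\perp$ can be chosen whose top $d$ rows are $[J\ \,0]$, with $J=(1-UU^T)^{1/2}$. In this basis $A_v=JBJ\oplus0$. Iterating $k$ times shows that the $k$-point density of the real eigenvalues is $\varrho_k$ with absolute values around the determinants.

Now weight each real eigenvalue by the sign of the derivative of the characteristic polynomial there. This removes the absolute values and produces a factor $(-1)^{\binom k2}=(-1)^{\lfloor k/2\rfloor}$. The sign at the $j$th largest real eigenvalue is $(-1)^{j-1}$. The identity
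\[
\prod_{j=1}^N\big(1+(-1)^{j-1}a\big)=\sum_k(-1)^{\lfloor k/2\rfloor}b_k(N)a^k
\]
then gives \eqref{e:mom}.
\end{proof}

\subsection{Averages of characteristic polynomials}
Let $Z$ be a complex skew-symmetric $k\times k$ matrix and let $F=F_1\oplus\dots\oplus F_k$ with $F_p\in\R^{m\times m}$. Put
\[
\mathcal A(Z;F):=\begin{bmatrix}Z\otimes I_m&F\\-F^T&Z^*\otimes I_m\end{bmatrix},\qquad\mathcal P(Z;F):=\pm\Pf\mathcal A(Z;F),
\]
with the sign fixed by $\mathcal P(0;F)=\prod_p\det F_p$. The following duality is of a standard type, compare \cite{TZ,LZ}.

\begin{lem}\label{dual}
\textup{(a)} If the $Z_{pq}$, $p<q$, are independent with density $\pi^{-1}\e^{-|z|^2}$, then $\E\prod_p\det(F_p-X_m)=\E\,\mathcal P(Z;F)$.

\textup{(b)} $\mathcal P$ is multiplicative under decompositions $F_p=F_p'\oplus F_p''$ with common block sizes. For $m=1$ and $F_p=x_p>0$ it equals $\prod_px_p\cdot\det(1+\tilde Z\tilde Z^*)^{1/2}$, where $\tilde Z_{pq}=Z_{pq}/\sqrt{x_px_q}$.

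\textup{(c)} If all $F_p$ equal an invertible matrix $F_0$ with singular values $\sigma_i$, then
\[
\mathcal P(Z;F)=(\det F_0)^k\prod_i\det(1+ZZ^*/\sigma_i^2)^{1/2},\qquad\|\mathcal A(Z;F)^{-1}\|\le\|F_0^{-1}\|.
\]
\end{lem}

\begin{proof}
Write the product of determinants as the Berezin integral of $\exp\sum_p\bar\phi_p^T(F_p-X_m)\phi_p$. Gaussian integration, first in $X_m$ and then in $Z$, shows that
\[
\E\,\e^{-\sum_p\bar\phi_p^TX_m\phi_p}=\exp\sum_{p<q}(\bar\phi_p^T\bar\phi_q)(\phi_q^T\phi_p)=\E\exp\sum_{p<q}\big(Z_{pq}\bar\phi_p^T\bar\phi_q+\bar Z_{pq}\phi_q^T\phi_p\big).
\]
The remaining Berezin integral is $\mathcal P(Z;F)$. This proves (a) and multiplicativity. The scalar formula follows from $\mathcal P^2=\det\mathcal A$ and continuity in $Z$. In (c), the singular value decomposition of $F_0$ reduces us to $m=1$ and $F_0=\sigma>0$. There (b) applies, and $\mathcal A\mathcal A^*=(ZZ^*+\sigma^2)\oplus(Z^*Z+\sigma^2)$.
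\end{proof}

Let $Y$ be a complex skew-symmetric $k\times k$ matrix and $l=\lfloor k/2\rfloor$. The matrix $YY^*$ has double eigenvalues $\tau_1,\dots,\tau_l$, and one further eigenvalue $0$ if $k$ is odd. We write $|Y|^2:=\sum_j\tau_j=\sum_{p<q}|Y_{pq}|^2$ and $\d Y:=\prod_{p<q}\pi^{-1}\d^2Y_{pq}$.

\begin{lem}\label{pfint}
Let $\Phi(\tau):=\e^{-\tau^2/2}\prod_i(1+\tau/w_i^2)$. Then
\[
\Delta(\zeta)\prod_{p=1}^k\psi_0(\zeta_p)\int\e^{-\tr(\diag(\zeta)YY^*)}\prod_{j=1}^l\Phi(\tau_j)\,\d Y=\Pf_k(\zeta).
\]
\end{lem}

\begin{proof}
We have $\E\,\e^{-\tau V_0}=\Phi(\tau)^{-1/2}$, and exponential tilting of $V_0$ gives $V_\tau$. Hence $\psi_\tau(x)=\Phi(\tau)^{1/2}\e^{-\tau x}\psi_0(x)$, and
\begin{equation}\label{e:K}
K(x,y)=(x-y)\psi_0(x)\psi_0(y)\widehat\Phi(x+y),\qquad\widehat\Phi(s):=\int_0^\infty\e^{-s\tau}\Phi(\tau)\,\d\tau.
\end{equation}
In polar coordinates for the action of the unitary group by congruence, $\d Y$ has radial part proportional to $\Delta(\tau)^4\prod_j\tau_j^{2(k-2l)}\d\tau$, see \cite[Chapter III]{H}. By the confluent Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, the angular average of the exponential is proportional to
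\[
\frac{\det\big[1,\ \e^{-\zeta_p\tau_j},\ \zeta_p\e^{-\zeta_p\tau_j}\big]_{p\le k,\,j\le l}}{\Delta(\zeta)\,\Delta(\tau)^4\prod_j\tau_j^{2(k-2l)}}.
\]
The column of ones is present only for odd $k$. By de Bruijn's formula \cite{dB}, $\Delta(\zeta)$ times the integral is therefore $\kappa_k\Pf[(\zeta_p-\zeta_q)\widehat\Phi(\zeta_p+\zeta_q)]$, bordered by ones for odd $k$. The constant $\kappa_k$ does not depend on $\Phi$. Take $\Phi=1$ and $\zeta_p>0$. The integral is then $\prod_{p<q}(\zeta_p+\zeta_q)^{-1}$, so Schur's identity
\begin{equation}\label{e:schur}
\Pf\Big[\frac{\zeta_p-\zeta_q}{\zeta_p+\zeta_q}\Big]=\prod_{p<q}\frac{\zeta_p-\zeta_q}{\zeta_p+\zeta_q}=:\mathcal S(\zeta),
\end{equation}
with the same bordering, shows that $\kappa_k=1$.
\end{proof}

\subsection{The limit $n\to\infty$}
\begin{prop}\label{inner}
Uniformly for $t_0\le\zeta_k<\dots<\zeta_1\le L$ and for all $B$ with $w_1\ge1/\log n$,
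\[
\varrho_k(\sqrt n+\zeta_1,\dots,\sqrt n+\zeta_k)=2^{-k}(\sgn\det W)^k\Pf_k(\zeta)+O(n^{-1/6}).
\]
\end{prop}

\begin{proof}
Put $x_p=\sqrt n+\zeta_p$. Apply Lemma \ref{dual}(a),(b) and substitute $Z_{pq}=n^{-1/4}\sqrt{x_px_q}\,Y_{pq}$. Collecting powers of $x_p$ and $n$, we obtain the exact formula
\begin{equation}\label{e:exact}
\varrho_k=\Delta(\zeta)\prod_p\Big(\frac{x_p}{\sqrt n}\Big)^p\iint\prod_p\Big[\sqrt n\,f_{n-d-p+1}\big(x_p^2(1-|U_p|^2)\big)\,\varphi\big((x_p-B_{p-1})U_p\big)\Big]H(Y)\,\mathcal P_*\,\d Y\d U,
\end{equation}
where $\mathcal P_*:=\mathcal P\big(Z;\bigoplus_p(x_p-B_k)\big)$ and
\[
H(Y):=\prod_j\Big(1+\frac{\tau_j}{\sqrt n}\Big)^{n-k-d}\exp\Big(-\sum_{p<q}\frac{x_px_q}{\sqrt n}|Y_{pq}|^2\Big)\le\exp\Big(C|Y|^2-c\min\big(|Y|^4,\sqrt n|Y|^2\big)\Big).
\]
Call $(U,Y)$ good if $|Y|^2\le\log n$ and $\sqrt n|U_p|^2\le4L$ for all $p$.

\emph{The complement of the good region.} Let $\Lambda(B):=\prod_i(1+\sigma_i(B))$, the product being over singular values. As the $J_p$ are contractions, $\Lambda(B_k)\le\Lambda(B_{p-1})$ for all $p$. Weyl's inequality for the singular values of $\mathcal A$ and of $x_p-B_{p-1}$ gives
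\[
|\mathcal P_*|\le n^C(1+|Y|)^C\prod_p\Lambda(B_{p-1}),\qquad\int_{|U_p|<1}\varphi\big((x_p-B_{p-1})U_p\big)\,\d U_p\le\frac{C}{\Lambda(x_p-B_{p-1})}\le\frac{n^C}{\Lambda(B_{p-1})}.
\]
Each factor $\sqrt nf_{n-d-p+1}$ in \eqref{e:exact} is bounded. If $\sqrt n|U_p|^2>4L$, its argument is at most $n-2L\sqrt n$, and the factor is $O(\e^{-cL^2})$. We integrate in the order $Y,U_k,\dots,U_1$. The factors $\Lambda$ cancel, and the complement contributes $O(n^C\e^{-c\log^2n})$.

\emph{The good region.} Here
\[
\sqrt n-B_p=J_p(\sqrt n-B_{p-1})J_p+\sqrt n\,U_pU_p^T,\qquad\|J_p-1\|\le4L/\sqrt n,\qquad\|\sqrt n\,U_pU_p^T\|\le4L.
\]
Recall that $\|W^{-1}\|\le n^{-1/4}\log n$. So the matrices $\sqrt n-B_p$ and $x_q-B_p$ have the same singular values as $W$ up to factors $1+O(n^{-1/5})$, and their determinants have the sign of $\det W$. By the norm bound in Lemma \ref{dual}(c), replacing every $x_p-B_k$ by $\sqrt n-B_k$ changes $\mathcal P_*$ by a factor $1+O(n^{-1/5})$. The eigenvalues of $ZZ^*$ are those of $\sqrt nYY^*$ up to factors $1+O(L/\sqrt n)$. Therefore
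\[
H(Y)\,\mathcal P_*=\big(1+O(n^{-1/5})\big)(\det W)^k\,\e^{-\tr(\diag(\zeta)YY^*)}\prod_j\Phi(\tau_j).
\]
The main term does not depend on $U$.

The local limit theorem for the $\chi^2$ density gives
\[
\sqrt n\,f_{n-d-p+1}\big(x_p^2(1-|U_p|^2)\big)=\tfrac12\,g\big(\zeta_p-\tfrac12\sqrt n|U_p|^2\big)+O(n^{-1/3}).
\]
Under the probability density $|\det(x_p-B_{p-1})|\,\varphi((x_p-B_{p-1})U_p)$, the variable $\sqrt n|U_p|^2$ has the law of $\sum_i\xi_i^2/\tilde w_i^2$ with $\tilde w_i=w_i(1+O(n^{-1/5}))$. The function $g$ is Lipschitz, and $g(\zeta_p-y/2)$ is negligible for $y>3L$. Hence the $p$th bracket in \eqref{e:exact}, integrated over the good $U_p$, equals
\[
|\det W|^{-1}\big(\tfrac12\psi_0(\zeta_p)+O(Ln^{-1/5})\big),
\]
uniformly in the good $U_1,\dots,U_{p-1}$. Both $\Delta(\zeta)$ and the $Y$-integral in Lemma \ref{pfint} are bounded by powers of $\log n$, and the part $|Y|^2>\log n$ of that integral is negligible. Lemma \ref{pfint} completes the proof.
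\end{proof}

\section{Resolvent estimates}\label{sec:res}
Split $X$ into blocks $X_{11},X_{12},X_{21},X'$, where $X'$ has size $n':=n-d$. With $R(z):=(z-X')^{-1}$,
\begin{equation}\label{e:schurc}
\det(z-X-A)=\det(z-X')\det\big(z-B-M(z)\big),\qquad M(z):=X_{11}+X_{12}R(z)X_{21}.
\end{equation}
Put $\Omega_n:=\{z\in\mathbb C:|z|\ge\sqrt n+\log^{3/2}n\}$ and $Q(z):=|z|^2/(|z|^2-n)$.

\begin{lem}\label{res}
There are events $\mathcal E_n$, determined by $X'$ and with $\P(\mathcal E_n)\to1$, on which $R(z)$ exists for all $z\in\Omega_n$ and
\[
\|R(z)\|_\HS^2=\big(1+O(\log^{-1/4}n)\big)\big(Q(z)-1\big)
\]
uniformly. For any real $x_n\in\Omega_n$ we also have $\|R(x_n)\|^2/Q(x_n)\to0$ in probability.
\end{lem}

\begin{proof}
Fix $z\in\Omega_n$ with $|z|\le n$. Write $Q=Q(z)$, $\rho=n/|z|^2=1-1/Q$ and $\kappa=Q\log n/\sqrt n=O(\log^{-1/2}n)$.

Householder reflections fixing $e_1$ bring $X'$ to upper Hessenberg form. The entries are independent: they are $N(0,1)$ on and above the diagonal, and $\chi_{n'-1},\dots,\chi_1$ on the subdiagonal. Let $\chi_{n'}$ be a further independent $\chi$-variable. Let $H_m$ be the lower right $m\times m$ corner, and put
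\[
y_m:=(z-H_m)^{-1}e_1,\qquad q_0:=1,\qquad q_m:=1+\chi_m^2|y_m|^2.
\]
Then $y_{m+1}=(1,\chi_my_m)/(z-\eta_m)$, where $\eta_m$ is the top row of $H_{m+1}$ applied to $(1,\chi_my_m)$. Given $H_m$ and $\chi_m$, the complex variable $\eta_m$ is centred Gaussian with $\E|\eta_m|^2=q_m$. We get $q_{m+1}=1+\chi_{m+1}^2q_m/|z-\eta_m|^2$, that is,
\begin{equation}\label{e:q}
q_m=\sum_{j=0}^m\rho^j\,\Pi_{m,j},\qquad\Pi_{m,j}:=\prod_{i=m-j}^{m-1}\frac{\chi_{i+1}^2/n}{|1-\eta_i/z|^2}.
\end{equation}
By Gaussian, martingale and $\chi^2$ tail bounds, outside an event of probability $O(\e^{-c\log^2n})$ we have, for all $i$ and all $j\le m\le n'$,
\[
|\eta_i|\le\sqrt{q_i}\log n,\qquad\Big|\sum_{i=m-j}^{m-1}\mathbf 1_{q_i\le2Q}\Re\frac{\eta_i}z\Big|\le\sqrt{\frac{jQ}n}\log n,\qquad\Big|\sum_{i=m-j+1}^{m}(\chi_i^2-i)\Big|\le\sqrt{jn}\log n.
\]

Suppose that $q_i\le2Q$ for $i<m$. Expanding the logarithm gives
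\[
\Big|\sum_{i=m-j}^{m-1}\log|1-\eta_i/z|^2\Big|\le2\kappa\sqrt{j/Q}+C\kappa^2j/Q\le C\kappa(1+j/Q).
\]
Using $s\le\e^{s-1}$ for the numerators, we find $\Pi_{m,j}\le\e^{C\kappa(1+j/Q)}$. Then \eqref{e:q} yields $q_m-1\le(1+C\kappa)(Q-1)$. In particular $q_m\le2Q$, so these bounds hold for all $m$ by induction.

For $m=n'$ and $j\le Q/\sqrt\kappa$, the logarithm of the product of the numerators is $O(j^2/n+\sqrt{j/n}\log n)$. Hence $\Pi_{n',j}=1+O(\sqrt\kappa)$. Keeping only these terms in \eqref{e:q} gives the matching lower bound, and so
\begin{equation}\label{e:col}
n\,|R(z)e_1|^2=\big(1+O(\sqrt\kappa)\big)(Q-1).
\end{equation}
By orthogonal invariance, \eqref{e:col} holds with the same probability for every real unit vector. Summing over a basis gives the claim at $z$. A union bound gives it on an $n^{-2}$-net of $\Omega_n\cap\{|z|\le n\}$. Since $\|R\|\le n^{1/4}$ on the net, the Neumann series extends it to that whole set. For $|z|>n$ it follows from $\|X'\|\le3\sqrt n$, which holds with probability tending to one.

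Finally, let $\xi$ be an independent standard normal vector. By \eqref{e:col}, $|R(x_n)\xi|^2/\|R(x_n)\|_\HS^2\to1$ in probability. Given $X'$, this ratio is a convex combination of independent $\chi_1^2$ variables. Its largest weight, $\|R(x_n)\|^2/\|R(x_n)\|^2_\HS$, must therefore tend to zero in probability.
\end{proof}

\begin{prop}\label{outer}
Let $x=x_n\ge\sqrt n+2\log^{3/2}n$.

\textup{(a)} On $\mathcal E_n$ we have $\E[\sup\|M(z)\|^2\,|\,X']\le CQ(x)$. The supremum is over the union of $[x,\infty)$ and the disc $|z-x|\le(x-\sqrt n)/4$.

\textup{(b)} Given $X'$ and $X_{21}$, the rows of $M(x)$ are i.i.d.\ centred normal vectors with covariance $Q(x)(I_d+o_\P(1))$.

\textup{(c)} If $\log^{3/2}n\ll\delta\ll\sqrt n$, then $n^{-1/4}\delta^{1/2}M(\sqrt n+\delta\zeta)\to G(\zeta)$ in law, locally uniformly in $\Re\zeta>0$.
\end{prop}

\begin{proof}
On $\mathcal E_n$ the function $M$ is analytic in $\Omega_n\cup\{\infty\}$, and
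\begin{equation}\label{e:second}
\E\big[\|M(z)\|_\HS^2\,\big|\,X'\big]=d^2\big(1+\|R(z)\|_\HS^2\big)\le CQ(z).
\end{equation}
The mean value inequality gives (a) on the disc. Cover $[x,2\sqrt n]$ by such discs whose distances from $\sqrt n$ grow geometrically. Since $Q(y)\asymp\sqrt n/(y-\sqrt n)$ there, the bounds sum to $CQ(x)$. On $[2\sqrt n,\infty)$ use the maximum principle and the mean value inequality along the circle $|z|=2\sqrt n$.

Given $X'$ and $X_{21}$, the rows of $M$ are i.i.d.\ centred Gaussian processes. At real points $x,y$ their covariance is
\begin{equation}\label{e:cov}
I_d+X_{21}^TR(x)^TR(y)X_{21}=\big(1+\tr R(x)^TR(y)\big)I_d+O_\P\big(\|R(x)\|\,\|R(y)\|_\HS\big).
\end{equation}
With Lemma \ref{res} this proves (b).

For (c), consider $C_n(\zeta,\zeta'):=\delta n^{-1/2}\tr R(\sqrt n+\delta\zeta)^TR(\sqrt n+\delta\zeta')$. On $\mathcal E_n$ these functions are analytic and, by the Cauchy--Schwarz inequality, locally bounded. They satisfy $C_n(\bar\zeta,\zeta)\to1/(\bar\zeta+\zeta)$. An analytic function of two variables is determined by its values at the points $(\bar\zeta,\zeta)$, so Montel's theorem gives $C_n\to1/(\zeta+\zeta')$. By \eqref{e:cov} the finite-dimensional laws at real points converge to those of $G$. Tightness in the space of analytic functions follows from \eqref{e:second}.
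\end{proof}

\section{Proof of Theorem \ref{main1} -- final steps}\label{sec:final}
For any $w\in(0,\infty]^d$ with smallest entry $w_1$, put $\delta_w:=\max(1,w_1^{-2})$ and $\mu(t):=\int_0^\infty\E(V_\tau-t)_+\,\d\tau$.

\begin{lem}\label{bounds}
The following statements hold uniformly in $w$.

\textup{(a)} $|I_k|\le I_2^l/l!$ with $l=\lfloor k/2\rfloor$, and $I_2\le\mu(t)\,\P(V_0>t)$.

\textup{(b)} For fixed $t'\in\R$ and $s>0$, $\mu(t'+s\delta_w)$ is bounded. Moreover $\mu(t)\to0$ as $t/\delta_w\to+\infty$.

\textup{(c)} If $t\ge t_0$, $\mu(t)$ is bounded and $T/\delta_w\to\infty$, then the region $\zeta_1>T$ contributes $o(1)$ to $I_k$.
\end{lem}

\begin{proof}
For the first bound in (a), expand the Pfaffian over pairings and take absolute values. For the second, use $x-y\le x-t$ in the definition of $I_2$, and $V_\tau\le V_0$. Next, $V_\tau\le\xi_0/\sqrt2-\tau/2+\delta_w\chi_d^2/(2+2\delta_w\tau)$ with $\chi_d^2=\sum_{i\ge1}\xi_i^2$. Hence
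\[
\mu(t'+s\delta_w)\le\int_0^\infty\E\Big(\frac{\xi_0}{\sqrt2}-\frac\tau2-t'\Big)_+\d\tau+\int_1^\infty\E\Big(\frac{\chi_d^2}{2\sigma}-s\Big)_+\d\sigma.
\]
Both integrals are finite and vanish as $t',s\to\infty$, which is (b). For $T\ge|t_0|$, the integral of $K$ over $x>y>t$, $x>T$ is at most $4\mu(T/2)$. The expansion over pairings thus bounds the contribution in (c) by $C(1+\mu(t))^l(\mu(T/2)+\P(V_0>T))$, which tends to zero.
\end{proof}

\begin{prop}\label{window}
Suppose that $w_1\ge1/\log n$ and $t_0\le t_n\le L$. Put $N_n:=N(\sqrt n+t_n)-N(\sqrt n+L)$. Then
\begin{equation}\label{e:odd}
\P(N_n\text{ is odd})=\tfrac12\P(V_0>t_n)+o(1).
\end{equation}
If $\mu(t_n)$ is bounded, then $\E\,b_k(N_n)=I_k(t_n;w)+o(1)$ for each $k$, and $\E(1-\gamma)^{N_n}=P(t_n;\gamma,w)+o(1)$.
\end{prop}

\begin{proof}
By Proposition \ref{outer}(a),
\begin{equation}\label{e:supL}
\sup_{x\ge\sqrt n+L}\|M(x)\|=O_\P\big(n^{1/4}\log^{-3/2}n\big).
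\end{equation}
This is negligible compared with the least singular value of $W$. On $\mathcal E_n$ we have $\det(\sqrt n+L-X')>0$. So \eqref{e:schurc} shows that $(-1)^{N(\sqrt n+L)}=\sgn\det W$ with probability tending to one.

Insert Proposition \ref{inner} into \eqref{e:mom}. The error term contributes $O(L^kn^{-1/6})$. Since $L/\delta_w\ge\log n$, the case $k=1$ gives \eqref{e:odd}. Now let $\mu(t_n)$ be bounded. By Lemma \ref{bounds}(c) we obtain $\E\,b_k(N_n)=I_k+o(1)$ for even $k$. In particular all moments of $N_n$ are bounded. The event on which the two signs differ is therefore negligible, and the same formula follows for odd $k$. Finally apply \eqref{e:bonf} and Lemma \ref{bounds}(a), letting first $n\to\infty$ and then $l_0\to\infty$.
\end{proof}

We can now prove Theorem \ref{main1}. Under its hypothesis $\delta_w$ and $\mu(t)$ are bounded, so Proposition \ref{window} applies. The function $P(t;\gamma,w)$ is continuous in $w\in(0,\infty]^d$, by \eqref{e:K} and Lemma \ref{bounds}. This proves the first assertion.

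Under the additional hypothesis, \eqref{e:schurc} and \eqref{e:supL} show that $N(\sqrt n+L)=0$ with probability tending to one. This proves the second assertion. For later use we note that the bound $\sup_{x\ge\sqrt n}\|(x-B)^{-1}\|\le n^{-1/4}\log n$ suffices for this step.

Now fix $w$. By \eqref{e:law} and Lemma \ref{bounds}, $1-P=\gamma I_1+O(I_2)$ as $t\to+\infty$, where $I_1=\frac12\P(V_0>t)$ and $I_2=o(I_1)$. This is \eqref{e:tail}. As $t\to-\infty$, the quantity $I_2$ increases to $\frac18\int_0^\infty\E|V_\tau-V_\tau'|\,\d\tau=\infty$, where $V'_\tau$ is an independent copy. The mean of $\lfloor N_n/2\rfloor$ tends to $I_2$, and its limiting variance is $2I_4+I_2-I_2^2\le I_2$. Chebyshev's inequality gives $P\le4/I_2+(1-\gamma)^{I_2}\to0$. The limit is monotone and continuous in $t$, so it is a distribution function. \qed

\section{Proof of Theorem \ref{main2}}\label{sec:iff}
Denote the supremum in \eqref{e:iff} by $\varepsilon_n$. Note that $Q(x)\asymp x/(x-\sqrt n+1)$ for $x\ge\sqrt n+1$.

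\subsection{Sufficiency}
Let $\varepsilon_n\to0$. Taking $x=\sqrt n$ gives $w_1\to\infty$. By Theorem \ref{main1} and \eqref{e:schurc}, it is enough to show that, with probability tending to one, $\|(x-B)^{-1}\|\,\|M(x)\|<1$ for all $x\ge\sqrt n+L$.

For $x\ge2\sqrt n$ this follows from Proposition \ref{outer}(a). Next let $E_j=[2^j,2^{j+1}]$ run through the dyadic intervals which meet $[L,\sqrt n]$. By the same proposition and Markov's inequality, the probability of failure on these intervals is at most
\begin{equation}\label{e:dyad}
o(1)+C\sum_r\sum_j\ \sup_{\zeta\in E_j}\frac{\sqrt n\,r(\zeta)^2}{\zeta},
\end{equation}
where $r$ runs through the nonzero entries of $(\sqrt n+\zeta-B)^{-1}$. Every summand is $O(\varepsilon_n)$.

Each $r$ is a rational function with at most $2d$ zeros and poles $a$. We have $|\zeta-a|\asymp\max(\zeta,|a|)$ unless $|a|/2\le\zeta\le2|a|$. After removing $O(1)$ intervals, the remaining $E_j$ therefore form $O(1)$ runs. On each run $|r(\zeta)|$ is comparable to a multiple of $\zeta^\nu$ for some integer $\nu$. Since $2\nu-1\neq0$, the sum over a run is comparable to a geometric sum, and is bounded by a constant times its largest term. Thus \eqref{e:dyad} is $o(1)+O(\varepsilon_n)$.

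\subsection{Necessity}
Assume that $P_n(\sqrt n+t;\gamma)\to P(t;\gamma)$ for all $t$. We will use
\begin{equation}\label{e:low}
1-P_n(x;\gamma)\ge\gamma\,\P(N(x)\ge1).
\end{equation}
It shows that $\P(N(\sqrt n+\log^2n)\ge1)\to0$. We claim that
\begin{equation}\label{e:far}
\sup_{x\ge\sqrt n+\log^2n}Q(x)\,\|(x-B)^{-1}\|^2\to0.
\end{equation}
Otherwise, along a subsequence, there are such points $x_n$ and unit vectors $v_n$ with $|v_n^T(x_n-B)|=O(\sqrt{Q(x_n)})$. Take the rows of $x_n-B-M(x_n)$ in an orthonormal basis starting with $v_n$. Condition on $X'$, on $X_{21}$ and on all rows but the first. By Proposition \ref{outer}(b), the determinant is then a nondegenerate normal variable. With probability tending to one, its mean is at most a constant multiple of its standard deviation. So it is negative with probability bounded below. By \eqref{e:schurc}, $N(x_n)$ is then odd with probability bounded below, a contradiction.

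Taking $x=\sqrt n+\log^2n$ in \eqref{e:far} gives $w_1\log n\to\infty$. Suppose that $w_1\le C_0$ along a subsequence. By \eqref{e:odd} and \eqref{e:low},
\[
1-P(t;\gamma)\ge\tfrac\gamma4\,\P(\xi_1^2>2C_0^2t),\qquad t>0.
\]
This contradicts the Gaussian tail of $P(t;\gamma)$, given by \eqref{e:tail} with all $w_i=\infty$. Hence $w_1\to\infty$. It follows that $\|(x-B)^{-1}\|=o(n^{-1/4})$ on $[\sqrt n,\sqrt n+\log^2n]$. Together with \eqref{e:far} this is \eqref{e:iff}. \qed

\section{Proof of Theorems \ref{main3} and \ref{main4}}\label{sec:phase}
Cases (i) and (ii) are contained in Theorem \ref{main1}, since there $\|(x-B)^{-1}\|\le1/u_1$ for $x\ge\sqrt n$.

\subsection{The limiting zeros}
Almost surely, each function $F$ in the two theorems is nonzero at any given point and has only simple real zeros. This is clear in (v). In the other cases write
\[
G(\zeta)=\frac{\sqrt2}{1+\zeta}\,G_0+\tilde G(\zeta),
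\]
with $G_0$ a GinOE matrix independent of $\tilde G$. Up to a nonvanishing factor, $F(\zeta)=\det(\Gamma(\zeta)-G_0)$ with an analytic curve $\Gamma$ independent of $G_0$. By Sard's theorem, for almost every $G_0$ the real curve $\Gamma-G_0$ avoids the matrices of corank at least two and meets those of corank one transversally. So the real zeros are simple.

Suppose that analytic functions, real on the real axis, converge in law to $F$ locally uniformly. By Hurwitz's theorem and conjugation symmetry, their numbers of real zeros in $(t,T]$ then converge in law to that of $F$.

The process $\sqrt\zeta\,G(\zeta)$ is stationary and ergodic in $\log\zeta$, and $\sqrt\zeta$ times the deterministic term vanishes as $\zeta\downarrow0$. Hence, except in (v), $F$ changes sign infinitely often near $0$. So those limit laws are proper for $\gamma>0$.

\subsection{Cases (iv), (v), and (iii) with $\delta\gg\log^{3/2}n$}\label{sub:out}
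We may take $B$ diagonal. Put $\varsigma:=n^{1/4}\delta^{-1/2}$ in (iii) and (iv), and $\varsigma:=\delta=\sqrt{Q(\theta_1)}$ in (v). Consider
\[
\varsigma^{-1}\big(x_n+\delta\zeta-B-M(x_n+\delta\zeta)\big).
\]
In (iii) we have $\varsigma=u_1\gg\delta$, and in (iv) we have $\varsigma=\delta$. In both cases $M/\varsigma\to G$ by Proposition \ref{outer}(c). In (v) we have $\delta\ll\theta_1-\sqrt n$. Then Proposition \ref{outer}(a),(b) and Cauchy's estimate give $M/\varsigma\to G_0$ locally uniformly in $\zeta\in\mathbb C$.

Divide each row with $c_i=\infty$ by $(x_n-\theta_i)/\varsigma$. The determinant then converges in law to $F$. By \eqref{e:schurc}, the number of real eigenvalues in $(x_n+\delta t,x_n+\delta T]$ converges in law to the number of zeros of $F$ in $(t,T]$.

It remains to exclude eigenvalues $x>x_n+\delta T$ for large $T$. In (iii) and (iv), such $x$ satisfy $x-\theta_1\ge\varsigma$, while $\sup\|M(x)\|=O_\P(\varsigma/\sqrt T)$ by Proposition \ref{outer}(a). In (v), $x-\theta_1\ge T\varsigma$ and $\sup\|M(x)\|=O_\P(\varsigma)$. In every case such an eigenvalue exists with probability at most $C/T+o(1)$.

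\subsection{Case (iii) with $\delta\le\log^2n$}
By passing to subsequences, this is the only part of (iii) that is left. Here $w_1=\delta^{-1/2}\ge1/\log n$ and $\delta_w=\delta$. Lemma \ref{bounds}(b), Proposition \ref{window} and \eqref{e:supL} give
\begin{equation}\label{e:match}
P_n(\sqrt n+\delta t;\gamma)=P(\delta t;\gamma,w)+o(1).
\end{equation}
The main term depends on $n$ only through $w$. Consider an auxiliary model of dimension $\tilde n:=\lceil\e^{1/w_1}\rceil\to\infty$, whose block $B$ has eigenvalues $\sqrt{\tilde n}-w_i\tilde n^{1/4}$. It has the same $w$, $\delta$ and $c_i$. Also $w_1\ge1/\log\tilde n$ and $\delta\sim\log^2\tilde n$. So both \eqref{e:match} and Subsection \ref{sub:out} apply to it. This shows that $P(\delta t;\gamma,w)\to\E(1-\gamma)^{\mathcal N(t)}$, and (iii) follows.

\subsection{Below a single outlier}
Let $d=1$ and $-u_1\gg n^{1/6}$, and put $\varsigma:=\sqrt{Q(\theta_1)}$. Let $y:=\sqrt n+L$ if $w_1\ge1/\log n$, and $y:=\sqrt n+T\sqrt n/u_1^2$ otherwise. The preceding arguments give the same limit law for the count below $y$ as when $u_1$ is replaced by $|u_1|$. Indeed, Proposition \ref{window} does not depend on the sign of $W$, and $G$ has the same law as $-G$.

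Apply Proposition \ref{outer}(a) on $[y,\sqrt n+|u_1|/2]$ and on $[\sqrt n+|u_1|/2,\theta_1-T\varsigma]$. Outside an event of probability $C/T+o(1)$, these intervals contain no eigenvalue. By (v), there is exactly one real eigenvalue above $\theta_1-T\varsigma$, with probability tending to one as $n\to\infty$ and then $T\to\infty$. It contributes the factor $1-\gamma$. This completes the proof of Theorem \ref{main3}. \qed

\subsection{Proof of Theorem \ref{main4}}
Let $\delta=n^{(2\ell-1)/(4\ell+2)}$ and $\varsigma=n^{1/4}\delta^{-1/2}$. Then $\varsigma(\sqrt n+\delta\zeta-B)^{-1}\to C_*\zeta^{-\ell}$ locally uniformly in $\Re\zeta>0$. These matrices are uniformly bounded for real $\zeta\ge1$, because $B_*$ has no real eigenvalue above $1$. By Proposition \ref{outer}(c), at $x=\sqrt n+\delta\zeta$,
\[
\det\big(1-(x-B)^{-1}M(x)\big)\to\det\big(1-\zeta^{-\ell}C_*G(\zeta)\big)
\]
in law. The law of $G$ is invariant under orthogonal multiplication on either side. By the singular value decomposition of $C_*$, the limit therefore has the law of $F$ up to a nonvanishing deterministic factor. We conclude as in Subsection \ref{sub:out}. \qed

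\appendix
\section{An integral identity}\label{app}
\begin{lem}
If all $w_i=\infty$, then $D_w(t;a)=\det(1+aS)_{L^2(t,\infty)}$.
\end{lem}

\begin{proof}
Here $\psi_\tau(x)=g(x+\tau/2)$. Since $g'(x)=-2xg(x)$,
\[
K(x,y)=\int_0^\infty\big(g(x+u)g'(y+u)-g'(x+u)g(y+u)\big)\,\d u.
\]
Write $g(t+x)=\int\e^{-\lambda x}\nu(\d\lambda)$, where $\nu$ is a complex measure on the line $\Re\lambda=1$ with Gaussian decay. Then
\[
K(t+x,t+y)=\iint\e^{-\lambda x-\lambda'y}\,\frac{\lambda-\lambda'}{\lambda+\lambda'}\,\nu(\d\lambda)\nu(\d\lambda').
\]
By \eqref{e:schur} and antisymmetrisation,
\[
\Pf_k(t+x_1,\dots,t+x_k)=\frac1{k!}\int\det\big[\e^{-\lambda_px_q}\big]\,\mathcal S(\lambda)\,\nu^{\otimes k}(\d\lambda).
\]
By de Bruijn's formula and \eqref{e:schur}, the determinant integrates over $x_1>\dots>x_k>0$ to $(-1)^{\lfloor k/2\rfloor}\mathcal S(\lambda)/\prod_p\lambda_p$. Cauchy's determinant now gives
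\[
(-1)^{\lfloor k/2\rfloor}I_k=\frac1{k!}\int\frac{\mathcal S(\lambda)^2}{\prod_p2\lambda_p}\,\d\nu^{\otimes k}=\frac1{k!}\int\det\Big[\frac1{\lambda_p+\lambda_q}\Big]\d\nu^{\otimes k}=\frac1{k!}\int_{(0,\infty)^k}\det\big[g(t+x_p+x_q)\big]\,\d x.
\]
After the substitution $y_p=t+2x_p$, this is the $k$th coefficient of the Fredholm series of $S$ on $(t,\infty)$.
\end{proof}

\end{document}
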